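\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{A nearly optimal gradient complexity for finite-sum sampling via multilevel Stochastic Gradient Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many component gradients are needed to sample from $\pi\propto e^{-U}$ on $\bbR^d$ when $U$ is the average of $N$ functions with $L$-Lipschitz gradients. For strongly log-concave targets with condition number $\kappa$, we construct a multilevel Stochastic Gradient Langevin Dynamics (SGLD) that reaches any accuracy in total variation with $N+\kappa(\sqrt N+\sqrt d)$ gradients, up to a factor $N^{o(1)}$ and logarithms. The previous bound was $N+\kappa\sqrt{Nd}$. In particular, the polynomial dependence on the dimension disappears for $d\le N$. The result extends to non-convex potentials that satisfy a log-Sobolev inequality and $\nabla^2U\succeq-LN^{-1/2}I$. For this class we prove a matching lower bound, so that the complexity is $N+\kappa\sqrt N$, up to the same factors, whenever $\log\kappa\lesssim d\le N$.
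\end{abstract}

\section{Introduction}\label{sec:intro}

The Stochastic Gradient Langevin Dynamics (SGLD) of Welling and Teh \cite{WT} is meant for targets whose potential is a sum over a large data set,
\begin{equation}\label{eq:sum}
\pi\propto e^{-U},\qquad U=\frac1N\sum_{i=1}^NU_i,\qquad U_i:\bbR^d\to\bbR .
\end{equation}
Here the temperature has been absorbed into $U$. The target is invariant for the Langevin diffusion
\begin{equation}\label{eq:langevin}
dZ=-\nabla U(Z)\,dt+\sqrt2\,dW .
\end{equation}
SGLD is the Euler scheme for \eqref{eq:langevin} with step size $\eta$, with $\nabla U$ replaced by an average over a random batch of indices. Li and Wang \cite{LW} proved that its law stays within $O(\eta^2)$ of that of the diffusion in KL divergence, uniformly in time. Related estimates, which also use the fact that the Brownian motion masks the batch noise, are given in \cite{DNR,PW}. These results describe the error at a given step size. The question behind them concerns cost: \emph{how many of the gradients $\nabla U_i$ does one accurate sample require?} It is not evident that random batches help at all, and there are negative results for SGLD and other subsampling chains \cite{Nag,JPS}.

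Let each $\nabla U_i$ be $L$-Lipschitz, let $\alpha$ be the strong convexity or log-Sobolev constant, and put $\kappa=L/\alpha$. In optimization, variance reduction \cite{JZ} leads to costs that do not depend on $d$. For instance, under the Polyak--{\L}ojasiewicz inequality, which is the counterpart of the log-Sobolev inequality, the optimal cost is $N+\kappa\sqrt N$ up to logarithms \cite{BLL,PTJ}. Variance reduction was brought to Langevin sampling in \cite{Dub,Cha,KS}, with bounds that grow polynomially in $d$ and in the inverse accuracy. For strongly log-concave targets, Lee, Shen and Tian \cite{LST} obtained the high-accuracy bound $\tilde O(N+\kappa(\sqrt{Nd}+d))$. Chen, Chewi, Daskalakis and Rakhlin \cite{CCDR} improved it to
\begin{equation}\label{eq:old}
\tilde O\big(N+\kappa\sqrt{Nd}\big),
\end{equation}
which is the best published bound of this kind that we know.

Samplers that use the full gradient have also advanced. Building on \cite{OAI}, Guo et al.\ \cite{Guo} sample under a log-Sobolev inequality with $\kappa(\kappa d)^{o(1)}$ full gradients at fixed accuracy. For strongly log-concave targets, $\tilde O(\sqrt\kappa\,d^{1/4})$ full gradients suffice from a warm start; see \cite[Table 1]{ZS}. Each full gradient costs $N$ component gradients. So once $d$ is comparable to $N$, the bound \eqref{eq:old} is no better than not subsampling. For example, at $d=N$ and $\kappa=\sqrt N$ all three bounds are of order $N^{3/2}$, while minimizing $U$ costs $\tilde O(N)$.

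We show that in this range sampling is almost as cheap as minimizing. The precise statements are Theorems \ref{thm:main} and \ref{thm:lower}.

\begin{theorem*}
Suppose that $\pi$ satisfies a log-Sobolev inequality with constant $\alpha$ and that $\nabla^2U\succeq-LN^{-1/2}I$. This holds in particular if $U$ is $\alpha$-strongly convex. Then, without a warm start, one can sample from $\pi$ to total variation accuracy $\varepsilon$ with
\[
N+\kappa\big(\sqrt N+\sqrt d\big)
\]
component gradients, up to a factor $N^{o(1)}$ and logarithmic factors, including in $1/\varepsilon$. For $\log_2(2\kappa)\le d\le N$, no algorithm does better on this class by more than such factors.
\end{theorem*}

The contribution can be summarized as follows.
\begin{itemize}
\item \emph{The result.} The product $\sqrt N\cdot\sqrt d$ in \eqref{eq:old} becomes the sum $\sqrt N+\sqrt d$. Thus $N^{o(1)}$ passes over the data suffice when $\kappa^2\max(N,d)\le N^2$, whereas \eqref{eq:old} needs $\kappa^2d\le N$. The components need not be convex, and no Hessian is assumed to be continuous.
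\item \emph{The method.} The batch noise is not made small. It is made Gaussian, and is then used as a part of the Brownian motion. The step that makes this affordable is an operator norm inequality for Lipschitz matrix functions of a Gaussian vector (Proposition \ref{prop:matrix}).
\end{itemize}

Here is why the factor $\sqrt d$ can be separated from $\sqrt N$. Over a time $\theta$, the increments $\Delta_i$ of the gradients $\nabla U_i$ have length about $L\sqrt{\theta d}$. Any method that controls the batch noise through its variance pays for the square of this length. We show that a Gaussian estimate of the mean of the $\Delta_i$ costs only the first power of the length, plus the \emph{largest eigenvalue} of their covariance. This eigenvalue can be as large as the whole variance, as for $U_i=c_i|x|^2$. The key point is that the correlations between components that cause large eigenvalues hardly change along the diffusion. They can therefore be learned from a few full passes and then removed by regression.

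Several ingredients have precedents. Reducing the injected noise to make room for the batch noise goes back to \cite{AKW}. Nested gradient differences appear in \cite{ZXG}, and Gaussian noise on a dyadic tree is the binary mechanism of differential privacy, cf.\ \cite{DNPR}. Our Gaussian estimator is a velocity jump process with subsampling, in the spirit of \cite{BFR,MRZ}. The regression step is related to kernel quadrature \cite{Bach}. The proof of the matrix inequality borrows the trace potential of stochastic localization \cite{Eld,Chen}.

Section \ref{sec:pre} collects known facts. Section \ref{sec:main} states the auxiliary results and derives the main theorems from a local estimate, which is proved in Section \ref{sec:local}. Section \ref{sec:discussion} contains the lower bound and the limits of our results. The auxiliary results are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

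We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms. The average over $i\in\{1,\dots,N\}$ is denoted by $\E_i$, and $\bar v=\E_iv_i$. The projection onto the centered ball of radius $R$ is $[\,\cdot\,]_R$; it is $1$-Lipschitz. The letters $c,C$ denote positive universal constants that may change from line to line.

\subsection{Langevin diffusion}

If $\nabla U$ is $1$-Lipschitz, integration by parts gives $\E_\pi|\nabla U|^2\le d$. If $U$ is also $\alpha$-strongly convex and $\eta\le1$, the map $x\mapsto x-\eta\nabla U(x)$ is $(1-\alpha\eta)$-Lipschitz. The following lemma is a case of the Lyons--Zheng decomposition \cite{LZ}.

\begin{lemma}\label{lmm:incr}
Let $Z$ be a stationary solution of \eqref{eq:langevin} in $\bbR^D$, and let $\theta>0$. Then $\E|Z_\theta-Z_0|^2\le2\theta D$ and $\E|Z_\theta-Z_0|^4\le12\theta^2D^2$. If $\delta\in(0,1)$ and $A\ge2\log(2/\delta)$, then $|Z_\theta-Z_0|^2\le8A\theta D$ with probability at least $1-\delta$.
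\end{lemma}

\begin{proof}
By reversibility, $(Z_{\theta-t})_{t\le\theta}$ solves \eqref{eq:langevin} with another Brownian motion $\hat W$. Subtracting the two integrated equations cancels the drift and gives $Z_\theta-Z_0=(W_\theta-\hat W_\theta)/\sqrt2$. The claims follow from Gaussian moment and tail bounds.
\end{proof}

\subsection{Proximal sampler}

We say that $\pi$ satisfies a log-Sobolev inequality (LSI) with constant $\alpha$ if
\[
D_{KL}(\mu\|\pi)\le\frac1{2\alpha}\E_\mu\Big|\nabla\log\frac{\mu}{\pi}\Big|^2\qquad\text{for all }\mu .
\]
This holds if $U$ is $\alpha$-strongly convex, and it implies Talagrand's inequality $W_2^2(\mu,\pi)\le\frac2\alpha D_{KL}(\mu\|\pi)$; see \cite{BGL}. The proximal sampler \cite{LST} with step $T$ draws $Y_n\sim\cN(X_n,TI)$ and then draws $X_{n+1}$ from the density proportional to $\exp(-U(x)-|x-Y_n|^2/2T)$. Under LSI, the law $\mu_n$ of $X_n$ satisfies \cite[Theorem 3]{CCSW}
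\begin{equation}\label{eq:prox}
D_{KL}(\mu_n\|\pi)\le(1+\alpha T)^{-2n}D_{KL}(\mu_0\|\pi).
\end{equation}

\subsection{Sums of random matrices}

\begin{lemma}\label{lmm:chernoff}
Let $Y,Y_1,\dots,Y_k$ $(k\ge0)$ be i.i.d.\ $n\times n$ matrices with $0\preceq Y\preceq\rho^2I$. Put $\Sigma=\E Y$ and $S=\sum_jY_j$. If $A\ge10\log(2n/\delta)+2$, then with probability at least $1-\delta$,
\[
(k+1)\Sigma\preceq A(S+\rho^2I),\qquad S\preceq A(k\Sigma+\rho^2I).
\]
\end{lemma}

\begin{proof}
Let $\lambda=10\rho^2\log(2n/\delta)$ and $H=(k\Sigma+\lambda I)^{-1/2}$. The centered matrices $X_j=H(Y_j-\Sigma)H$ satisfy $\|X_j\|\le\rho^2/\lambda$ and $\|\sum_j\E X_j^2\|\le\rho^2/\lambda$. The matrix Bernstein inequality \cite{Tro} gives $\|\sum_jX_j\|\le1/2$ with probability at least $1-2ne^{-\lambda/10\rho^2}=1-\delta$. On this event $k\Sigma\preceq2S+\lambda I$ and $2S\preceq3k\Sigma+\lambda I$. Finally, $\Sigma\preceq\rho^2I$.
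\end{proof}

\section{Main results}\label{sec:main}

\subsection{Assumptions}

A \emph{query} consists of an index $i$ and a point $x$, and returns $\nabla U_i(x)$. We count queries only.

\begin{assumption}\label{ass:U}\quad
\begin{itemize}
\item[(a)] (smoothness) Each $\nabla U_i$ is $L$-Lipschitz.
\item[(b)] (lower curvature bound) $U+\frac\ell2|x|^2$ is convex for some $\ell\in[0,L]$.
\item[(c)] (LSI) $\pi$ satisfies an LSI with constant $\alpha\in(0,L]$. We put $\kappa=L/\alpha$.
\end{itemize}
\end{assumption}

The algorithm is given $L,\ell,\alpha$, an accuracy $\varepsilon$, a starting point $x_0$, and a number
\begin{equation}\label{eq:Gamma}
\Gamma\ge\max\big\{\Gamma_0,\ N,\ d,\ \kappa,\ \varepsilon^{-1},\ |\nabla U(x_0)|/\sqrt L\big\},
\end{equation}
where $\Gamma_0$ is a large universal constant. One pass over the data is enough to find such a $\Gamma$. All losses will be powers of
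\[
\Xi=\Lambda\exp\big(\sqrt{\log N\,\log\Lambda}\big),\qquad\Lambda=\log\Gamma .
\]
For every fixed $\nu>0$ we have $\Xi^C\le N^\nu\Lambda^{C_\nu}$. We also use the parameters
\[
\delta=\Gamma^{-40},\qquad A=500\Lambda,\qquad m=\lceil16A\Xi^4\rceil,\qquad\Theta=12\sqrt m\,\Xi^2,\qquad D=md .
\]
Since $\Gamma_0$ is large, each of the finitely many quantities of size $\Xi^C$ that appear below is at most $\Gamma$. In particular $D\le\Gamma^2$. Lemma \ref{lmm:incr} applies with this $A$ and $\delta$, and so does Lemma \ref{lmm:chernoff} in all dimensions up to $\Gamma^2$.

We run $m$ replicas of the target together. For $x=(x^1,\dots,x^m)\in\bbR^D$, let
\[
\bU_i(x)=\sum_{c=1}^mU_i(x^c),\qquad\bU=\E_i\bU_i .
\]
These functions have the same smoothness and convexity constants as $U_i$ and $U$. The corresponding target is $\pi^{\otimes m}$, and one evaluation of $\nabla\bU_i$ costs $m$ queries.

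\subsection{Some auxiliary results}

\subsubsection{A Gaussian estimate of a mean}

\begin{proposition}\label{prop:gauss}
Let $R_0>0$ and let $v_1,\dots,v_N\in\bbR^D$ satisfy $|v_i|\le R_0$. There is an algorithm that reads on average at most $CR_0\log^3((D+R_0+2)/\delta)$ of these vectors and has the following property. If $\E_iv_iv_i^\top\preceq R_0I$, then the law of its output is within $\delta$ of $\cN(\bar v,2I)$ in total variation.
\end{proposition}

Plain averaging would need about $R_0^2$ vectors to bring the error down to unit length. The proposition also applies for $R_0\ll1$, where the algorithm usually reads nothing. This lets us take very small steps at no extra cost in queries.

\subsubsection{Stability of the correlations between components}

\begin{proposition}\label{prop:matrix}
Let $F:\bbR^M\to\bbR^{N\times d}$ be Lipschitz. Suppose that almost everywhere, for all $v\in\bbR^d$ and $u\in\bbR^M$,
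\begin{equation}\label{eq:hyp}
\sum_{a=1}^M|\partial_aF\,v|^2\le|v|^2,\qquad\Big\|\sum_{a=1}^Mu_a\partial_aF\Big\|_{\HS}\le|u| .
\end{equation}
Let $\zeta\sim\cN(0,I_M)$ and suppose that $\E F(\zeta)F(\zeta)^\top\preceq I_N$. Then for every integer $p\ge2$,
\[
\E\|F(\zeta)\|^2\le51\,p\,N^{1/p}(2p\log3d)^{p-2}.
\]
\end{proposition}

The matrix Poincar\'e inequalities of \cite{ABY,HT} would also involve $\|\sum_a\partial_aF\,\partial_aF^\top\|$, which can be of order $d$ in our application. Proposition \ref{prop:matrix} replaces this quantity by the second moment $\E FF^\top$, which we are free to normalize. The consequence is that the gradient increments over any time interval are almost a linear function of those over the first interval of the same length.

\begin{lemma}\label{lmm:dom}
Let $L=1$, let $U$ be $\alpha$-strongly convex, and let $Z$ be a stationary Langevin diffusion for $\bU$. For $\theta>0$ and $t\ge0$, put $\rho^2=8A\theta D$ and
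\[
\varphi_i^*=\nabla\bU_i(Z_\theta)-\nabla\bU_i(Z_0),\qquad\Delta_i^*=\nabla\bU_i(Z_{t+\theta})-\nabla\bU_i(Z_t).
\]
With probability at least $1-(m+3)\delta$, we have $\max_i|\varphi_i^*|\le\rho$, and there are a matrix $O$ and vectors $y_i$, measurable functions of $Z$, with
\[
\Delta_i^*=O\varphi_i^*+y_i,\qquad\|O\|\le\Theta,\qquad|y_i|\le\Theta\rho,\qquad\E_iy_iy_i^\top\preceq\tfrac12\Theta^2\kappa I .
\]
\end{lemma}

\subsubsection{Splitting of the increments}\label{sec:split}

Suppose that we have stored vectors $\varphi_i\in\bbR^D$ with $|\varphi_i|\le\rho$, and can read vectors $\Delta_i\in\bbR^D$ one at a time. Fix an integer $k\ge0$, put $R=5A\Theta\rho$, and proceed as follows.
\begin{enumerate}[1.]
\item Draw $k$ independent uniform indices. Let $\Phi$ and $Y$ be the $k\times D$ matrices whose rows are the corresponding $\varphi_i$ and $\Delta_i$. Define the ridge regression and its residuals by
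\[
T=Y^\top\Phi(\Phi^\top\Phi+\rho^2I)^{-1},\qquad r_i=\Delta_i-T\varphi_i .
\]
\item Draw $k$ further independent uniform indices, and let $S$ be the sum of $[r_i]_R[r_i]_R^\top$ over them. Let $P$ be the spectral projection of $S$ onto the eigenvalues larger than $8AR^2$. Define
\[
v_i=(I-P)[r_i]_R,\qquad w_i=r_i-v_i .
\]
\end{enumerate}
If $k=0$, then $T=P=0$. After reading $2k$ vectors we thus have a decomposition
\begin{equation}\label{eq:split}
\Delta_i=T\varphi_i+v_i+w_i,
\end{equation}
in which the first term is known for all $i$, and the other two can be computed from $\Delta_i$.

\begin{lemma}\label{lmm:split}\quad
\begin{itemize}
\item[(a)] Always $|v_i|\le R$. With probability at least $1-\delta$, $\E_iv_iv_i^\top\preceq\frac{9A^2R^2}{k+1}I$.
\item[(b)] Suppose that $\Delta_i=O\varphi_i+y_i+e_i$ with $\|O\|\le\Theta$, $|y_i|\le\Theta\rho$ and $\E_iy_iy_i^\top\preceq\frac{\Theta^2\rho^2}{k+1}I$. Then
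\[
\E\,\E_i|w_i|^2\le72A^2\,\E_i|e_i|^2+20\delta(k+1)\max_i|\Delta_i|^2 .
\]
\end{itemize}
\end{lemma}

The procedure does not know $O$, $y_i$ or $e_i$. In our application, $e_i$ will be proportional to the distance from equilibrium.

\subsection{Main theorems}

The analysis goes from one epoch of the algorithm to the whole run. The following local estimate is proved in Section \ref{sec:local}.

\begin{proposition}\label{prop:local}
Let Assumption \ref{ass:U}(a) hold with $L=1$, and let $U$ be $\alpha$-strongly convex. There are a Markov kernel $\mathcal P$ on $\bbR^D$ and an algorithm with the following properties.
\begin{itemize}
\item[(a)] For every input $x\in\bbR^D$, the algorithm makes on average at most $\Xi^C(N+\kappa^2+\kappa\sqrt d)$ queries, and the law of its output is within $\Gamma^{-25}$ of $\mathcal P(x,\cdot)$ in total variation.
\item[(b)] For every $\mu$ with a finite second moment,
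\[
W_2^2(\mu\mathcal P,\pi^{\otimes m})\le\tfrac12W_2^2(\mu,\pi^{\otimes m})+\Gamma^{-8}.
\]
\end{itemize}
\end{proposition}

\begin{theorem}[Strongly convex potentials]\label{thm:sc}
Let Assumption \ref{ass:U}(a) hold and let $U$ be $\alpha$-strongly convex. There is an algorithm whose output is within $1/\Gamma$ of $\pi$ in total variation, and whose expected number of queries is at most $\Xi^C(N+\kappa^2+\kappa\sqrt d)$. The bound on the cost holds for every starting point.
\end{theorem}

\begin{proof}
Rescale space so that $L=1$, and start all replicas at $x_0$. Since $\alpha|x_0-z|\le|\nabla U(x_0)|+|\nabla U(z)|$, the initial squared distance to $\pi^{\otimes m}$ is at most $m\kappa^2(|\nabla U(x_0)|+\sqrt d)^2\le4\Gamma^5$. After $\lceil20\Lambda\rceil$ applications of $\mathcal P$ it is at most $\Gamma^{-7}$.

Output the first replica plus an independent $\cN(0,\sigma^2I)$ vector, with $\sigma=\Gamma^{-2}$. For any law $\mu$ on $\bbR^d$,
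\[
D_{TV}\big(\mu*\cN(0,\sigma^2I),\pi\big)\le\frac{W_2(\mu,\pi)}{2\sigma}+\frac\sigma2\E_\pi|\nabla U| .
\]
The first term comes from coupling $\mu$ with $\pi$. The second comes from averaging $D_{TV}(\pi(\cdot-u),\pi)\le\frac12\E_\pi|u\cdot\nabla U|$ over the Gaussian vector $u$. In our case the right side is at most $\Gamma^{-3/2}$. Replacing $\mathcal P$ by the algorithm adds at most $21\Lambda\Gamma^{-25}$.
\end{proof}

\begin{theorem}[Gradient complexity of finite-sum sampling]\label{thm:main}
Under Assumption \ref{ass:U}, there is an algorithm whose output is within $\varepsilon$ of $\pi$ in total variation, and whose expected number of queries is at most
\[
\Xi^C\Big(N+\kappa\sqrt N+\kappa\sqrt d+\frac{N\ell}{\alpha}\Big).
\]
If $\ell\le L/\sqrt N$, and in particular if $U$ is convex, the last term can be dropped.
\end{theorem}

\begin{proof}
Let $L=1$ and $\tau=\min\{\sqrt N,\kappa,1/\ell\}\ge1$. Consider the proximal sampler with step $T=\tau/2$, started from $\mu_0=\cN(x_0,I)$. By the LSI,
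\[
D_{KL}(\mu_0\|\pi)\le\frac\kappa2\big(|\nabla U(x_0)|+2\sqrt d\big)^2\le2\Gamma^3 .
\]
Take $n=\lceil12\kappa\Lambda/\tau\rceil\le\Gamma^2$ iterations. By \eqref{eq:prox} and Pinsker's inequality, $D_{TV}(\mu_n,\pi)\le\Gamma^{-3/2}$. Along the exact chain, Talagrand's inequality gives
\[
\E|\nabla U(Y_j)|^2\le3(d+4\kappa\Gamma^3+Td)\le15\Gamma^4,
\]
so $|\nabla U(Y_j)|\le\Gamma^5$ with probability at least $1-15\Gamma^{-6}$.

The conditional law of $X_{j+1}$ has the form \eqref{eq:sum} with components $U_i+|\cdot-Y_j|^2/\tau$. These have $3$-Lipschitz gradients, and their average is $(1/\tau)$-strongly convex. We sample from it by Theorem \ref{thm:sc}, with starting point $Y_j$ and with $\Gamma^5$ in place of $\Gamma$. Coupling the resulting chain with the exact one step by step, the total error is at most
\[
\Gamma^{-3/2}+n(\Gamma^{-5}+15\Gamma^{-6})\le\varepsilon .
\]
The cost is at most $\Xi^C(\kappa/\tau)(N+\tau^2+\tau\sqrt d)$. Since $\kappa/\tau=\max\{\kappa/\sqrt N,1,\kappa\ell\}$ and $\tau\le\sqrt N$, this gives the claim.
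\end{proof}

\begin{corollary}[Few passes over the data]\label{cor:passes}
Under Assumption \ref{ass:U}, suppose that $\ell\le L/\sqrt N$ and $\kappa^2\max(N,d)\le N^2$. Then $\Xi^CN$ queries suffice on average.
\end{corollary}

\section{Delayed proof for the local estimate}\label{sec:local}

\subsection{Methods of analysis: an overview}

One epoch simulates the Langevin diffusion for $\bU$ over the time $2\kappa$, with a very small step size. The gradient at the current point is written as the gradient at the start of the epoch plus at most one increment from each dyadic time scale. Each increment is split as in \eqref{eq:split}, and its three parts are treated differently.
\begin{enumerate}[1.]
\item The mean of $T\varphi_i$ is known exactly. The vectors $\varphi_i$ come from one full pass per time scale.
\item The mean of $v_i$ is estimated with Gaussian noise by Proposition \ref{prop:gauss}. An increment over a time $\theta$ is used for a time $\theta$, so a variance of about $1/\theta$ per coordinate fits inside the Brownian motion. This noise causes no error, and it costs about $\kappa+\sqrt d$ queries per unit time at every scale.
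\item The mean of $w_i$ is estimated by ordinary random batches. By Lemmas \ref{lmm:dom} and \ref{lmm:split}, the variance of this estimate is proportional to the squared distance from equilibrium. About $\kappa$ queries per unit time make it weaker than the contraction of the dynamics.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:local}}

\begin{proof}
\textbf{STEP 1:} the algorithm.

Let $J$ be the least integer such that $\eta:=2\kappa2^{-J}\le\Gamma^{-13}$. Then $2^J\le4\Gamma^{14}$. We call an integer $1\le a<2^J$ a \emph{node} of level $l$ if $2^l$ is the largest power of two dividing $a$. For such a node put
\[
a^-=a-2^l,\qquad I_a=\{a,\dots,a+2^l-1\},\qquad\Delta_{a,i}=\nabla\bU_i(X_a)-\nabla\bU_i(X_{a^-}),
\]
where $X_j$ denotes the $j$-th iterate. For $0\le j<2^J$ let $\cA(j)=\{a:j\in I_a\}$. This set consists of the nonzero terms of the sequence $j,j^-,(j^-)^-,\dots$. It has at most one node of each level, and
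\begin{equation}\label{eq:tele}
\nabla\bU(X_j)=\nabla\bU(X_0)+\sum_{a\in\cA(j)}\bar\Delta_a .
\end{equation}
The parameters of level $l\in\{0,\dots,J-1\}$ are
\[
\theta=2^l\eta,\qquad\rho^2=8A\theta D,\qquad k=\Big\lfloor\frac{\rho^2}{\kappa+\sqrt d}\Big\rfloor,\qquad R=5A\Theta\rho,
\]
\[
s^2=\frac2{J\theta},\qquad R_0=\sqrt{J\theta}\,R+\frac{9J\theta A^2R^2}{k+1}.
\]
We write $s_a$ for the value of $s$ at the level of $a$. We also set $b=8C_1\kappa J^2A^2\Theta^2$, where $C_1$ is the universal constant in \eqref{eq:w} below. Note that $b\eta\le1$.

The intervals $I_a$ of a given level are disjoint, and $\eta^2s^22^l=2\eta/J$. Hence the $2^J\times2^J$ matrix
\begin{equation}\label{eq:cov}
2\eta I-\eta^2\sum_as_a^2\,\mathbf 1_{I_a}\mathbf 1_{I_a}^\top
\end{equation}
is positive semidefinite. Given the input $X_0$, the algorithm computes all $\nabla\bU_i(X_0)$. It draws a centered Gaussian sequence $(\omega_j)_{0\le j<2^J}$ in $\bbR^D$ whose $D$ coordinate sequences are independent, each with covariance \eqref{eq:cov}. For $j=0,\dots,2^J-1$ it then does the following.
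\begin{enumerate}[(i)]
\item If $j=2^l$, make a full pass and store $\varphi_i=[\Delta_{j,i}]_\rho$ for all $i$. These vectors serve all nodes of level $l$.
\item If $j\ge1$, split $\Delta_{j,i}=T_j\varphi_i+v_{j,i}+w_{j,i}$ as in Section \ref{sec:split}, with the parameters and stored vectors of the level of $j$. Apply Proposition \ref{prop:gauss} to the vectors $\sqrt{J\theta}\,v_{j,i}$. Divide the output by $\sqrt{J\theta}$ and call the result $\hat v_j$. Store $\hat\Delta_j=T_j\bar\varphi+\hat v_j$.
\item Draw a Bernoulli variable $\chi_j$ with mean $b\eta$ and a uniform index $i_j$. Set
\begin{equation}\label{eq:alg}
X_{j+1}=X_j-\eta\Big(\nabla\bU(X_0)+\sum_{a\in\cA(j)}\hat\Delta_a+\frac{\chi_j}{b\eta}\sum_{a\in\cA(j)}w_{a,i_j}\Big)+\omega_j .
\end{equation}
The last sum is evaluated only if $\chi_j=1$.
\end{enumerate}
The output is $X_{2^J}$.

The full passes use $(J+1)N$ gradients $\nabla\bU_i$. Since $\rho^2/(k+1)\le\kappa+\sqrt d$, we have $k+R_0\le\Xi^C\theta(\kappa+\sqrt d)$. There are $\kappa/\theta$ nodes of each level, so (ii) uses on average at most $\Xi^C\kappa(\kappa+\sqrt d)$ gradients in total. Step (iii) uses on average at most $2\kappa b(J+1)\le\Xi^C\kappa^2$. Multiplying by $m$ gives the cost stated in (a).

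\medskip
\textbf{STEP 2:} the Gaussian errors are part of the Brownian motion.

Let $\mathcal P$ be the kernel of the idealized algorithm in which $\hat v_a$ is replaced by $\bar v_a+s_aG_a$. Here the $G_a$ are standard Gaussian vectors, independent of each other and of all other draws. By Lemma \ref{lmm:split}(a) and Proposition \ref{prop:gauss}, the two algorithms can be coupled so that, given agreement so far, they disagree at a node with probability at most $2\delta$. Since $2\delta\,2^J\le\Gamma^{-25}$, this proves (a). From now on we study the idealized algorithm.

By the choice of \eqref{eq:cov}, the vectors $\omega_j-\eta\sum_{a\in\cA(j)}s_aG_a$ are independent with law $\cN(0,2\eta I)$. Adding independent Brownian bridges, we write them as $\sqrt2(W_{(j+1)\eta}-W_{j\eta})$ for a Brownian motion $W$. By \eqref{eq:split} and \eqref{eq:tele}, the iteration \eqref{eq:alg} becomes
\begin{equation}\label{eq:ideal}
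X_{j+1}=X_j-\eta\nabla\bU(X_j)+\sqrt2\,(W_{(j+1)\eta}-W_{j\eta})-\eta\,\epsilon_j,
\end{equation}
where
\[
\epsilon_j=\sum_{a\in\cA(j)}\Big(\frac{\chi_j}{b\eta}\,w_{a,i_j}-\bar w_a\Big).
\]
Let $(X_0,Z_0)$ be an optimal coupling of $\mu$ and $\pi^{\otimes m}$, independent of all the draws above. Let $Z$ be the Langevin diffusion for $\bU$ started at $Z_0$ and driven by $W$. It is stationary.

Let $\mathcal G$ be the $\sigma$-algebra generated by $X_0$, $Z_0$, $W$ and all the $G_a$ and $\omega_j$. The whole path of $Z$ is $\mathcal G$-measurable, while the random indices and the $\chi_j$ are independent of $\mathcal G$. Put
\[
d_j=|X_j-Z_{j\eta}|,\qquad\cE_j=\E d_j^2,\qquad\cE^*=\max_{j\le2^J}\cE_j .
\]
These are finite, because every term in \eqref{eq:alg} grows at most linearly in the earlier iterates.

\medskip
\textbf{STEP 3:} estimate of $\E\,\E_i|w_{a,i}|^2$.

Fix a node $a$ of level $l$ and apply Lemma \ref{lmm:dom} with $t=a^-\eta$. On the event of that lemma,
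\[
\Delta_{a,i}=O\varphi_i+y_i+e_i,\qquad e_i=O(\varphi_i^*-\varphi_i)+(\Delta_{a,i}-\Delta_i^*).
\]
As $|\varphi_i^*|\le\rho$, the projection in (i) does not increase the distance to $\varphi_i^*$. Therefore
\[
|e_i|\le\Theta(d_0+d_{2^l})+d_a+d_{a^-}.
\]
We also have $\E_iy_iy_i^\top\preceq\frac{\Theta^2\rho^2}{k+1}I$. For $k=0$ this follows from $|y_i|\le\Theta\rho$. For $k\ge1$ it follows from $\kappa\le\rho^2/k\le2\rho^2/(k+1)$.

Outside the event of Lemma \ref{lmm:dom}, take $O=0$, $y_i=0$ and $e_i=\Delta_{a,i}$. In all cases
\[
\max_i|\Delta_{a,i}|\le d_a+d_{a^-}+|Z_{a\eta}-Z_{a^-\eta}| .
\]
By Lemma \ref{lmm:incr} and the Cauchy--Schwarz inequality, and since $\theta D\le\Gamma^3$,
\[
\E\,\E_i|e_i|^2\le C\Theta^2\cE^*+C\theta D\sqrt{(m+3)\delta}\le C\Theta^2\cE^*+\Gamma^{-15},\qquad\E\max_i|\Delta_{a,i}|^2\le C(\cE^*+\Gamma^3).
\]
Condition on $\mathcal G$ and on the draws made before step $a$. Then $\Delta_{a,i},\varphi_i,O,y_i,e_i$ are fixed, and Lemma \ref{lmm:split}(b) applies. Since $k+1\le\Gamma^5$, we obtain
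\begin{equation}\label{eq:w}
\E\,\E_i|w_{a,i}|^2\le C_1A^2\Theta^2(\cE^*+\Gamma^{-15})
\end{equation}
with a universal constant $C_1$. The value of $b$ was not used in this step.

\medskip
\textbf{STEP 4:} contraction.

Given $\mathcal G$ and all draws before $(\chi_j,i_j)$, the vector $\epsilon_j$ has mean zero. By \eqref{eq:w} and the choice of $b$,
\[
\eta^2\E|\epsilon_j|^2\le\frac{\eta J}b\sum_{a\in\cA(j)}\E\,\E_i|w_{a,i}|^2\le\frac{\alpha\eta}8(\cE^*+\Gamma^{-15}).
\]
Let $\iota_j=\int_{j\eta}^{(j+1)\eta}(\nabla\bU(Z_t)-\nabla\bU(Z_{j\eta}))\,dt$. Lemma \ref{lmm:incr} gives $\E|\iota_j|^2\le\eta^3D$. Subtracting the equation for $Z$ from \eqref{eq:ideal}, we get
\[
\cE_{j+1}\le\E\big((1-\alpha\eta)d_j+|\iota_j|\big)^2+\eta^2\E|\epsilon_j|^2\le(1-\alpha\eta)\cE_j+\kappa\eta^2D+\frac{\alpha\eta}8(\cE^*+\Gamma^{-15}).
\]
Since $\kappa^2\eta D\le\Gamma^{-9}$, iteration yields
\[
\cE_j\le(1-\alpha\eta)^j\cE_0+\tfrac18\cE^*+2\Gamma^{-9}.
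\]
Taking the maximum over $j$ gives $\cE^*\le\frac87(\cE_0+2\Gamma^{-9})$. As $\alpha\eta2^J=2$, we conclude that
\[
\cE_{2^J}\le\big(e^{-2}+\tfrac17\big)\cE_0+3\Gamma^{-9}\le\tfrac12\cE_0+\Gamma^{-8}.
\]
This proves (b), because $Z_{2\kappa}\sim\pi^{\otimes m}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Sharpness}

The following bound holds for all algorithms, even if queries also return the value $U_i(x)$. The proof hides a potential well, as in \cite{ZS}, and masks it by noise spread over all components, an idea used for optimization in \cite{PTJ}.

\begin{theorem}\label{thm:lower}
Let $N\ge1$, $\kappa\ge1$ and $d\ge\log_2(2\kappa)$. Consider all instances of Assumption \ref{ass:U} with $\ell=L/\sqrt N$ and $|\nabla U(0)|\le4\sqrt L$. Suppose that a randomized algorithm samples from each of them to total variation accuracy $1/10$, with at most $q$ queries on average. Then
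\[
q\ge cN+c\,\frac{\kappa\sqrt N}{\log^8(2N\kappa)} .
\]
The bound $q\ge cN$ holds already for Gaussian targets with $\kappa=1$.
\end{theorem}

\begin{proof}
Stop the algorithm after $Q=10q$ queries. On the class, this changes the output with probability at most $1/10$. By rescaling space, we may choose $L$ freely.

First let $U_i=|x|^2/2-4N\sigma\mathbf 1_{\{i=i_*\}}x_1$, with a uniform sign $\sigma$ and a uniform index $i_*$. The first coordinate of the output must have sign $\sigma$ with probability at least $3/4$. Until $i_*$ is queried, the answers depend on neither $i_*$ nor $\sigma$. So this probability is at most $1/2+Q/N$, and $Q\ge N/4$.

For the second term, fix a smooth $\psi:\bbR\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Let $4\le k\le d$ and $M=2^k$. For $\sigma\in\{\pm1\}^k$ put
\[
B_\sigma(x)=\prod_{j\le k}\psi(k\sigma_jx_j).
\]
This function vanishes, with its derivatives, outside the open orthant $\Omega_\sigma=\{x:\sigma_jx_j>0\text{ for }j\le k\}$. Moreover $\|\nabla^2B_\sigma\|\le Ck^3$, and $\{B_\sigma=1\}$ has standard Gaussian measure at least $(1/2-0.4/k)^k\ge1/(5M)$. Put $H=\log(400M)$ and $\lambda=\log(2N\kappa)$, and define
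\[
U_i(x)=\frac{|x|^2}2-H\sum_\sigma a_{i\sigma}B_\sigma(x),\qquad a_{i\sigma}=\mathbf 1_{\{\sigma=\sigma_*\}}+\gamma g_{i\sigma},\qquad\gamma=\frac{\sqrt N}{C_2\lambda^2}.
\]
Here $\sigma_*$ is uniform and the $g_{i\sigma}$ are independent standard Gaussians.

Suppose that $M\le\kappa$ and that $C_2$ is large. With probability at least $0.99$, we have $|a_{i\sigma}|\le2\sqrt N$ and $H\gamma|\E_ig_{i\sigma}|\le1$ for all $i$ and $\sigma$. On this event the following hold.
\begin{itemize}
\item Conditions (a) and (b) of Assumption \ref{ass:U} hold with $L=C_3k^4\sqrt N$ and $\ell=L/\sqrt N$. Also $\nabla U(0)=0$.
\item The function $|x|^2/2-U$ takes values in $[-1,H+1]$. By the Holley--Stroock lemma \cite{BGL}, $\pi$ satisfies an LSI with constant $e^{-H-2}\ge1/(3000M)$.
\item This function is at most $1$ outside $\Omega_{\sigma_*}$, and at least $H-1$ on $\{B_{\sigma_*}=1\}$. Hence $\pi(\Omega_{\sigma_*})\ge0.9$.
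\end{itemize}
Choose the largest $k\ge4$ with $3000C_3k^42^k\sqrt N\le\kappa$. If there is none, then $\kappa\le C\sqrt N$, and the first bound suffices. Otherwise $k\le d$ and $M\ge c\kappa/(\sqrt N\lambda^4)$, and the instance belongs to the class on the event above. So the output lies in $\Omega_{\sigma_*}$ with probability at least $2/3$.

A query can be answered from a single entry $a_{i\sigma}$, and we let the algorithm see that entry. Let $\mathbb P_\sigma$ be the law of the run given $\sigma_*=\sigma$, and let $\mathbb P_0$ be its law when $a_{i\sigma}=\gamma g_{i\sigma}$ for all $i,\sigma$. Let $n_\sigma$ be the expected number of entries of column $\sigma$ read under $\mathbb P_0$. The chain rule gives $D_{KL}(\mathbb P_0\|\mathbb P_\sigma)\le n_\sigma/(2\gamma^2)$, and $\sum_\sigma n_\sigma\le Q$. Apply Pinsker's inequality to the event that the output lies in $\Omega_\sigma$, and average over $\sigma$:
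\[
\frac23\le\frac1M+\sqrt{\frac Q{4\gamma^2M}} .
\]
Hence $Q\ge\gamma^2M\ge c\kappa\sqrt N/\lambda^8$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:lower} together give the following.

\begin{corollary}
For $\log_2(2\kappa)\le d\le N$, the minimax number of queries on the class of Theorem \ref{thm:lower}, at accuracy $1/10$, equals $N+\kappa\sqrt N$ up to a factor $N^{o(1)}$ and powers of $\log(2N\kappa)$. The bound of Corollary \ref{cor:passes} is optimal up to the factor $\Xi^C$, also for strongly log-concave targets.
\end{corollary}

\subsection{Other discussions}

\begin{itemize}
\item \textbf{What is not settled.} The hard instances for the term $\kappa\sqrt N$ are not convex. For strongly convex $U$ and $\kappa\gg\sqrt N$, acceleration may give a smaller cost, as it does in optimization. We do not prove that the term $\kappa\sqrt d$ is needed when $d\gg N$. If $\ell$ is comparable to $L$, Theorem \ref{thm:main} gives no gain over full gradients.
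\item \textbf{Arithmetic cost.} Most steps of \eqref{eq:alg} make no query. The number of steps, and the amount of linear algebra, is polynomial in $\Gamma$. We have not tried to make the running time proportional to the number of queries.
\item \textbf{The factor $N^{o(1)}$.} It comes only from Proposition \ref{prop:matrix}. A polylogarithmic bound there would make all losses in this paper polylogarithmic.
\end{itemize}

\appendix
\section{Omitted details in Section \ref{sec:main}}

\subsection{Proof of Proposition \ref{prop:gauss}}

Let $\lambda=\log((D+R_0+2)/\delta)$, $a=C\sqrt\lambda$ with $C$ large, and $t_*=40a^2\lambda$. Consider the process $(Y,V)$ in $\bbR^{2D}$ that follows
\[
dY=V\,dt,\qquad dV=-(Y+V)\,dt+\sqrt2\,dW
\]
between the times of a Poisson process of rate $aR_0$. At each of these times, read a uniformly chosen vector $v_i$ and replace $V$ by
\[
V'=\big(I-v_iv_i^\top/R_0^2\big)^{1/2}V+\xi\,v_i/R_0 .
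\]
Here $\xi$ is an independent real variable with density $1+[\xi]_a/a$ with respect to $\cN(0,1)$. The algorithm starts from $(0,0)$ and outputs $Y_{t_*}$ plus an independent standard Gaussian vector. It reads $aR_0t_*\le CR_0\lambda^3$ vectors on average.

\emph{Approximate invariance.} Let $\Pi=\cN(\bar v,I)\otimes\cN(0,I)$, let $\mathcal L$ be the generator, and let $f\in C_b^\infty$. The diffusion would preserve $\Pi$ if the force $-Y$ were replaced by $\bar v-Y$. Hence its contribution to $\int\mathcal Lf\,d\Pi$ is
\[
-\int\bar v\cdot\nabla_Vf\,d\Pi=-\int(\bar v\cdot V)f\,d\Pi .
\]
If $(V,\xi)$ were standard Gaussian, then $V'$ would be standard Gaussian and $\E[\xi\,|\,V']=v_i\cdot V'/R_0$. So if the density of $\xi$ were $1+\xi/a$, the jumps would contribute exactly $+\int(\bar v\cdot V)f\,d\Pi$. The two densities differ by at most $e^{-a^2/2}$ in $L^1(\cN(0,1))$. Therefore
\[
\Big|\int\mathcal Lf\,d\Pi\Big|\le aR_0e^{-a^2/2}\|f\|_\infty .
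\]
The process is an affine function of its initial point, with a linear part of norm at most one, so its semigroup preserves $C_b^\infty$. By Duhamel's formula, the process started from $\Pi$ is at time $t_*$ within $aR_0t_*e^{-a^2/2}\le\delta/2$ of $\Pi$ in total variation.

\emph{Contraction.} Drive the processes started from $(0,0)$ and from $\Pi$ by the same noise and the same jumps. Their difference $(y,u)$ satisfies $\dot y=u$ and $\dot u=-y-u$, and at a jump $u$ is multiplied by $(I-v_iv_i^\top/R_0^2)^{1/2}$. This does not increase $|u|$. By the hypothesis on the covariance,
\[
0\preceq aR_0\,\E_i\big[I-(I-v_iv_i^\top/R_0^2)^{1/2}\big]\preceq\frac a{R_0}\E_iv_iv_i^\top\preceq aI .
\]
Let $h=1/(4a^2)$ and $\Psi=|y|^2+|u|^2+2h\,y\cdot u$. The generator of the difference, applied to $\Psi$, is at most
\[
-2|u|^2+2h\big(|u|^2-|y|^2+(1+a)|y||u|\big)\le-\tfrac12|u|^2-h|y|^2\le-\tfrac h2\Psi .
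\]
Hence $\E|y_{t_*}|^2\le2(R_0^2+2D)e^{-5\lambda}\le\delta^2$. After the final Gaussian vector is added, the two outputs are within $\delta/2$ in total variation. The output of the second process is within $\delta/2$ of $\cN(\bar v,2I)$. \qed

\subsection{Proof of Proposition \ref{prop:matrix}}

Let $W$ be a Brownian motion in $\bbR^M$, and write $\E_t$ for the conditional expectation given $W_t$. For $t<1$ write $W_1=W_t+\sqrt{1-t}\,\zeta$. Below, $F$ and its derivatives are evaluated at $W_1$. The martingale $G_t=\E_t[FF^\top]$ satisfies $dG_t=\sum_aM_a\,dW^a_t$, where
\begin{equation}\label{eq:Ma}
M_a=\E_t\big[\partial_aF\,F^\top+F\,\partial_aF^\top\big]=\frac1{\sqrt{1-t}}\E_t\big[\zeta_aFF^\top\big].
\end{equation}
Let $\lambda_r$ and $z_r$ be the eigenvalues and orthonormal eigenvectors of $G_t$. Then $\E_t|F^\top z_r|^2=\lambda_r$. Put $S_{rs}=\sum_a(z_r^\top M_az_s)^2$ and $\phi(t)=\E\tr G_t^p$. All the quantities involved have finite moments, and It\^o's formula gives
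\begin{equation}\label{eq:ito}
\phi'(t)=\frac p2\,\E\sum_{r,s}\sum_{j=0}^{p-2}\lambda_r^j\lambda_s^{p-2-j}S_{rs}\le p^2\,\E\sum_{\lambda_s\le\lambda_r}\lambda_r^{p-2}S_{rs}.
\end{equation}
Let $\vartheta=1/(2p\log3d)$. We split the last sum according to whether $\lambda_s>\vartheta\lambda_r$.

(a) \emph{Comparable eigenvalues.} Put $b_{rs}=\sum_a(z_r^\top\E_t[\partial_aF\,F^\top]z_s)^2$. By the first formula in \eqref{eq:Ma}, $S_{rs}\le2b_{rs}+2b_{sr}$. By Jensen's inequality and the first condition in \eqref{eq:hyp},
\[
\sum_rb_{rs}=\sum_a\big|\E_t[\partial_aF\,F^\top z_s]\big|^2\le\E_t|F^\top z_s|^2=\lambda_s .
\]
We use $\lambda_r\le\lambda_s/\vartheta$ in the terms with $b_{rs}$, and sum over $s$ first in the terms with $b_{sr}$. This gives
\begin{equation}\label{eq:near}
\sum_{\vartheta\lambda_r<\lambda_s\le\lambda_r}\lambda_r^{p-2}S_{rs}\le(2\vartheta^{2-p}+2)\tr G_t^{p-1}.
\end{equation}

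(b) \emph{Separated eigenvalues.} Fix $r$. By duality, $\sum_{s:\lambda_s\le\vartheta\lambda_r}S_{rs}$ is the supremum of $(\sum_ah_a^\top M_az_r)^2$ over all vectors $h_1,\dots,h_M$ in the span of $\{z_s:\lambda_s\le\vartheta\lambda_r\}$ with $\sum_a|h_a|^2\le1$. Fix such vectors and put $u_a=F^\top h_a$. By the second formula in \eqref{eq:Ma} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dual}
\Big(\sum_ah_a^\top M_az_r\Big)^2\le\frac{\lambda_r}{1-t}\,\E_t\Big|\sum_a\zeta_au_a\Big|^2 .
\end{equation}
Regard $u_a$ as a function of $\zeta$, so that $\partial_{\zeta_b}u_a=\sqrt{1-t}\,\partial_bF^\top h_a$. The identity for the Gaussian divergence \cite[Proposition 1.3.1]{Nua} reads
\[
\E_t\Big|\sum_a(\zeta_au_a-\partial_{\zeta_a}u_a)\Big|^2=\sum_a\E_t|u_a|^2+(1-t)\,\E_t\sum_{a,b}(\partial_bF^\top h_a)\cdot(\partial_aF^\top h_b).
\]
The first term equals $\sum_ah_a^\top G_th_a$, which is at most $\vartheta\lambda_r$. For the second, put $Y_{ijc}=\sum_bh_{b,j}\,\partial_bF_{ic}$, where $i,j\le N$ and $c\le d$. By the second condition in \eqref{eq:hyp},
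\[
\sum_{a,b}(\partial_bF^\top h_a)\cdot(\partial_aF^\top h_b)=\sum_{i,j,c}Y_{ijc}Y_{jic}\le\sum_j\Big\|\sum_bh_{b,j}\,\partial_bF\Big\|_{\HS}^2\le1 .
\]
For a unit vector $v\in\bbR^d$, the first condition gives $v\cdot\sum_a\partial_aF^\top h_a=\sum_ah_a\cdot\partial_aF\,v\le1$. Hence $|\sum_a\partial_{\zeta_a}u_a|^2\le1-t$. Altogether $\E_t|\sum_a\zeta_au_a|^2\le2\vartheta\lambda_r+4(1-t)$, and \eqref{eq:dual} yields
\begin{equation}\label{eq:far}
\sum_{\lambda_s\le\vartheta\lambda_r}\lambda_r^{p-2}S_{rs}\le\frac{2\vartheta}{1-t}\tr G_t^p+4\tr G_t^{p-1}.
\end{equation}

(c) \emph{Conclusion.} Let $y=(N+\phi)^{1/p}$, so that $y(0)\le2N^{1/p}$. By H\"older's inequality, $\E\tr G_t^{p-1}\le N^{1/p}y^{p-1}$. Combining \eqref{eq:ito}, \eqref{eq:near} and \eqref{eq:far}, we get
\[
y'\le\frac{2p\vartheta}{1-t}\,y+8p\,\vartheta^{2-p}N^{1/p}.
\]
At $t=1-1/(3d)$, Gr\"onwall's inequality gives $\E\|G_t\|\le y(t)\le25p\,\vartheta^{2-p}N^{1/p}$. Moreover $\|\E_tF\|^2\le\|G_t\|$. The first condition in \eqref{eq:hyp} implies $\sum_a\|\partial_aF\|_{\HS}^2\le d$, so the Gaussian Poincar\'e inequality gives $\E\|F-\E_tF\|_{\HS}^2\le(1-t)d=1/3$. Hence $\E\|F\|^2\le2\E\|G_t\|+1$, and the claim follows. \qed

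\subsection{Proof of Lemma \ref{lmm:dom}}

(a) \emph{One replica.} For a stationary diffusion $Z$ in $\bbR^d$, let $F$ be the $N\times d$ matrix with rows $N^{-1/2}(\nabla U_i(Z_\theta)-\nabla U_i(Z_0))$. Put $K=\E FF^\top$ and $H=(K+9\kappa I)^{-1/2}$. We claim that
\begin{equation}\label{eq:tail}
\mathbb P\big(\|HF\|>\Xi^2+u\big)\le e^{-u^2/2},\qquad u\ge0 .
\end{equation}

By Caffarelli's theorem \cite{Caf}, $Z_0$ can be written as a $\sqrt\kappa$-Lipschitz function of a standard Gaussian vector. Replace $Z_\theta$ by its Euler approximation with a step $h\le1$ dividing $\theta$. As a function of that vector and of the normalized Brownian increments, this approximation is Lipschitz with constant at most
\[
\Big(\kappa+2h\sum_{j\ge0}(1-\alpha h)^{2j}\Big)^{1/2}\le\sqrt{3\kappa}.
\]
Define $F_h$ and $H_h$ accordingly. Each row of $\sqrt NF_h$ is $3\sqrt\kappa$-Lipschitz. Averaging over the rows shows that $F_h/(3\sqrt\kappa)$ satisfies both conditions in \eqref{eq:hyp}. So does $H_hF_h$, because $\|H_h\|\le1/(3\sqrt\kappa)$. Also $\E H_hF_hF_h^\top H_h\preceq I$.

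Proposition \ref{prop:matrix} with $p=2+\lfloor\sqrt{\log N/\log\Lambda}\rfloor$ gives $\E\|H_hF_h\|^2\le\Xi^4$. Since $\|H_hF_h\|$ is a $1$-Lipschitz function of a standard Gaussian vector, \eqref{eq:tail} holds for $H_hF_h$. As $h\to0$ we have $F_h\to F$ in $L^2$ and $H_h\to H$, which proves \eqref{eq:tail}.

With $\Theta_1=2\Xi^2$, it follows that
\[
\mathbb P(\|HF\|>\Theta_1)\le\delta,\qquad\E\big[\|HF\|^2\mathbf 1_{\{\|HF\|>\Theta_1\}}\big]\le\tfrac14 .
\]

(b) \emph{All replicas.} Let $\mathbf F_0$ and $\mathbf F_t$ be the $N\times D$ matrices with rows $N^{-1/2}\varphi_i^*$ and $N^{-1/2}\Delta_i^*$. Each consists of $m$ independent blocks distributed as $F$. With probability at least $1-m\delta$,
\begin{equation}\label{eq:up}
\mathbf F_t\mathbf F_t^\top\preceq m\Theta_1^2(K+9\kappa I).
\end{equation}
Apply Lemma \ref{lmm:chernoff} to the matrices $HFF^\top H\,\mathbf 1_{\{\|HF\|\le\Theta_1\}}$ formed from the blocks of $\mathbf F_0$. Their mean is at least $HKH-\frac14I$, and $m\ge4A\Theta_1^2$. So with probability at least $1-\delta$,
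\[
HKH\preceq\tfrac14H\mathbf F_0\mathbf F_0^\top H+\tfrac12I .
\]
Since $HKH+9\kappa H^2=I$, this implies
\begin{equation}\label{eq:low}
K+9\kappa I\preceq\mathbf F_0\mathbf F_0^\top+18\kappa I .
\end{equation}

Let $\mathbf G=[\,\mathbf F_0,\ \sqrt{18\kappa}\,I_N\,]$, which has full row rank. On the two events, $\mathbf F_t\mathbf F_t^\top\preceq(\Theta/6)^2\,\mathbf G\mathbf G^\top$. Hence $V=\mathbf G^\top(\mathbf G\mathbf G^\top)^{-1}\mathbf F_t$ satisfies $\mathbf GV=\mathbf F_t$ and $\|V\|\le\Theta/6$. Split $V$ into two blocks, so that
\[
\mathbf F_t=\mathbf F_0V_1+\sqrt{18\kappa}\,V_2 .
\]
Take $O=V_1^\top$, and let $y_i$ be the $i$-th row of $\sqrt{18\kappa N}\,V_2$. Then $\Delta_i^*=O\varphi_i^*+y_i$ and $\E_iy_iy_i^\top=18\kappa V_2^\top V_2\preceq\frac12\Theta^2\kappa I$. By Lemma \ref{lmm:incr}, with probability at least $1-2\delta$ all $\varphi_i^*$ and $\Delta_i^*$ have length at most $\rho$. In that case $|y_i|\le(1+\Theta/6)\rho\le\Theta\rho$. \qed

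\subsection{Proof of Lemma \ref{lmm:split}}

(a) The bound $|v_i|\le R$ is clear. Given the first sample, Lemma \ref{lmm:chernoff} shows that with probability at least $1-\delta$,
\begin{equation}\label{eq:second}
(k+1)\,\E_i[r_i]_R[r_i]_R^\top\preceq A(S+R^2I).
\end{equation}
Multiply by $I-P$ on both sides, and use $(I-P)S\preceq8AR^2I$.

(b) \emph{The first sample.} Let $Y_0$ and $E$ be the $k\times D$ matrices whose rows are the $y_i$ and $e_i$ of the first sample, so that $Y=\Phi O^\top+Y_0+E$. Put
\[
H=(\Phi^\top\Phi+\rho^2I)^{-1/2},\qquad\psi_i=H\varphi_i .
\]
Then $|\psi_i|\le1$, $\|\Phi H\|\le1$ and $\|H\|\le1/\rho$. Substituting $Y$ into the definition of $T$ gives $r_i=r_i^0+r_i^1$, where
\[
r_i^0=y_i+(\rho^2OH-Y_0^\top\Phi H)\psi_i,\qquad r_i^1=e_i-E^\top\Phi H\psi_i .
\]
By Lemma \ref{lmm:chernoff}, there is an event $\Omega_1$ of probability at least $1-2\delta$ on which
\[
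\E_i\psi_i\psi_i^\top\preceq\frac A{k+1}I,\qquad\|Y_0\|^2\le2A\Theta^2\rho^2 .
\]
On $\Omega_1$ the matrix in front of $\psi_i$ in $r_i^0$ has norm at most $3\sqrt A\,\Theta\rho$. Hence
\begin{equation}\label{eq:r0}
|r_i^0|\le R,\qquad\E_ir_i^0(r_i^0)^\top\preceq\frac{R^2}{k+1}I,\qquad\E_i|r_i^1|^2\le2\E_i|e_i|^2+\frac{2A}{k+1}\|E\|_{\HS}^2 .
\end{equation}
Since $\E\|E\|_{\HS}^2=k\,\E_i|e_i|^2$, we get
\begin{equation}\label{eq:r1}
\E\big[\mathbf 1_{\Omega_1}\E_i|r_i^1|^2\big]\le4A\,\E_i|e_i|^2 .
\end{equation}

\emph{The second sample.} Fix a first sample in $\Omega_1$. As $r_i^0$ lies in the ball of radius $R$, both $|[r_i]_R-r_i^0|$ and $|r_i-[r_i]_R|$ are at most $|r_i^1|$. Write $\sum'$ for the sum over the second sample. By Lemma \ref{lmm:chernoff} and \eqref{eq:r0}, with probability at least $1-2\delta$ we have both \eqref{eq:second} and $\sum'r_i^0(r_i^0)^\top\preceq2AR^2I$. The definition of $P$ gives $\tr(PS)\ge8AR^2\rank P$. Therefore
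\[
\tr(PS)={\sum}'|P[r_i]_R|^2\le4AR^2\rank P+2{\sum}'|r_i^1|^2\le\tfrac12\tr(PS)+2{\sum}'|r_i^1|^2 .
\]
Thus $\tr(PS)\le4\sum'|r_i^1|^2$, and \eqref{eq:second} yields
\[
\E_i|P[r_i]_R|^2\le\frac{2A}{k+1}\tr(PS)\le\frac{8A}{k+1}{\sum}'|r_i^1|^2 .
\]
Now $w_i=(r_i-[r_i]_R)+P[r_i]_R$. Averaging over the second sample and using \eqref{eq:r1}, we see that the events above contribute at most $(2+16A)\,4A\,\E_i|e_i|^2\le72A^2\,\E_i|e_i|^2$ to $\E\,\E_i|w_i|^2$.

The remaining event has probability at most $4\delta$. There we use $\|T\|\le\|Y\|/(2\rho)$, which gives
\[
|w_i|^2\le4|r_i|^2\le(2+\sqrt k)^2\max_j|\Delta_j|^2\le5(k+1)\max_j|\Delta_j|^2 .
\]
Adding the two contributions proves (b). \qed

\begin{thebibliography}{99}\small
\bibitem{AKW} S. Ahn, A. Korattikara, M. Welling. Bayesian posterior sampling via stochastic gradient Fisher scoring. ICML, 2012.
\bibitem{ABY} R. Aoun, M. Banna, P. Youssef. Matrix Poincar\'e inequalities and concentration. Adv. Math., 2020.
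\bibitem{Bach} F. Bach. On the equivalence between kernel quadrature rules and random feature expansions. JMLR, 2017.
\bibitem{BLL} Y. Bai, Y. Liu, L. Luo. On the complexity of finite-sum smooth optimization under the Polyak--{\L}ojasiewicz condition. arXiv:2402.02569.
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BFR} J. Bierkens, P. Fearnhead, G. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. Ann. Statist., 2019.
\bibitem{Caf} L. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. Comm. Math. Phys., 2000.
\bibitem{Cha} N. Chatterji, N. Flammarion, Y.-A. Ma, P. Bartlett, M. Jordan. On the theory of variance reduction for stochastic gradient Monte Carlo. ICML, 2018.
\bibitem{CCDR} F. Chen, S. Chewi, C. Daskalakis, A. Rakhlin. High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342.
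\bibitem{CCSW} Yongxin Chen, S. Chewi, A. Salim, A. Wibisono. Improved analysis for a proximal algorithm for sampling. COLT, 2022.
\bibitem{Chen} Yuansi Chen. An almost constant lower bound of the isoperimetric coefficient in the KLS conjecture. Geom. Funct. Anal., 2021.
\bibitem{DNR} A. Das, D. Nagaraj, A. Raj. Utilising the CLT structure in stochastic gradient based sampling: improved analysis and faster algorithms. COLT, 2023.
\bibitem{Dub} K. A. Dubey, S. Reddi, S. Williamson, B. P\'oczos, A. Smola, E. Xing. Variance reduction in stochastic gradient Langevin dynamics. NeurIPS, 2016.
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC, 2010.
\bibitem{Eld} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. Geom. Funct. Anal., 2013.
\bibitem{Guo} W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, Y. Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442.
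\bibitem{HT} D. Huang, J. Tropp. From Poincar\'e inequalities to nonlinear matrix concentration. Bernoulli, 2021.
\bibitem{JPS} J. Johndrow, N. Pillai, A. Smith. No free lunch for approximate MCMC. arXiv:2010.12514.
\bibitem{JZ} R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. NeurIPS, 2013.
\bibitem{KS} Y. Kinoshita, T. Suzuki. Improved convergence rate of stochastic gradient Langevin dynamics with variance reduction and its application to optimization. NeurIPS, 2022.
\bibitem{LST} Y. T. Lee, R. Shen, K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. COLT, 2021.
\bibitem{LW} L. Li, Y. Wang. A sharp uniform-in-time error estimate for Stochastic Gradient Langevin Dynamics. arXiv preprint, July 2022.
\bibitem{LZ} T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. Ast\'erisque 157--158, 1988.
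\bibitem{MRZ} P. Monmarch\'e, M. Rousset, P.-A. Zitt. Exact targeting of Gibbs distributions using velocity-jump processes. Stoch. Partial Differ. Equ. Anal. Comput., 2023.
\bibitem{Nag} T. Nagapetyan, A. Duncan, L. Hasenclever, S. Vollmer, L. Szpruch, K. Zygalakis. The true cost of stochastic gradient Langevin dynamics. arXiv:1706.02692.
\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem{OAI} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, September 2026.
\bibitem{PW} D. Paulin, P. Whalley. Theoretical guarantees for stochastic gradient Langevin dynamics. arXiv:2610.01651.
\bibitem{PTJ} Y. Peng, Z. Tang, W. Jia. Dense weak hiding: closing complexity gaps in nonconvex and PL finite-sum optimization under individual smoothness. arXiv:2609.00045.
\bibitem{Tro} J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
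\bibitem{WT} M. Welling, Y. W. Teh. Bayesian learning via stochastic gradient Langevin dynamics. ICML, 2011.
\bibitem{ZXG} D. Zhou, P. Xu, Q. Gu. Stochastic nested variance reduction for nonconvex optimization. NeurIPS, 2018.
\bibitem{ZS} H. Zhou, T. Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.
\end{thebibliography}

\end{document}
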